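\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\vph}{\varphi}
\newcommand{\lap}{\Delta}
\newcommand{\ti}{\tilde}
\newcommand{\downto}{\downarrow}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}

\title{\sc two-dimensional expanding ricci solitons\\ via the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\parskip 8pt
\parindent 0pt

\maketitle

\begin{abstract}
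Peachey and Topping classified the expanding Ricci solitons on surfaces by matching them with self-similar Radon measures. Their proof rests on the existence, uniqueness and ordering theorems of Topping and Yin for Ricci flow from a measure. We give a short proof of the full classification that uses none of these theorems. Instead we apply the maximum principle to the potential of the flow, with explicit barriers. The same argument shows that a complete Ricci flow on a surface always has a nonatomic measure as its time zero limit.
\end{abstract}

\section{Introduction}

Expanding solitons are the Ricci flows that grow out of time zero by scaling and reparametrisation alone, and they are the basic models for how the flow smooths singular initial data. Throughout, manifolds are connected but not necessarily orientable, and $\psi_s$, $s\in\R$, denotes the flow of a complete vector field $X$.

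\begin{defn}
A complete Riemannian manifold $(M,g)$ with a complete smooth vector field $X$ is an \emph{expanding Ricci soliton} if
\begin{equation}\label{soliton}
2\Ric(g)-\lie_Xg+g=0.
\end{equation}
It is \emph{trivial} if $\lie_Xg=0$.
\end{defn}

Differentiation shows that \eqref{soliton} holds exactly when
$$g(t):=t\,\psi_{-\log t}^*\,g,\qquad t>0,$$
is a Ricci flow, which is then called the \emph{soliton flow}. On a surface, the trivial solitons are those of Gauss curvature $-\frac12$.

Two-dimensional \emph{gradient} solitons can be found by solving ODEs; see \cite{BM}. The first nongradient examples were constructed by Topping and Yin \cite{TY3}, by starting the flow from a measure. Peachey and Topping \cite{PT} then showed that every nontrivial example arises in this way, from the following kind of data.

\begin{defn}
Let $M$ be a surface with a conformal structure, $X$ a complete conformal vector field, and $\mu$ a nonzero nonatomic Radon measure. Then $(M,\mu,X)$ is a \emph{measure expander} if
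\begin{equation}\label{expand}
\psi_s^*\mu=e^s\mu\qquad\text{for all }s\in\R.
\end{equation}
An \emph{isomorphism} of measure expanders is a conformal diffeomorphism, possibly reversing orientation, that matches the measures and the vector fields.
\end{defn}

A Ricci flow $g(t)$, $t\in(0,\ep)$, on such a surface is \emph{conformal} if it lies in the given conformal class. It has \emph{initial measure} $\mu$ if its area measures converge to $\mu$ as $t\downto0$ when tested against $C_c^0(M)$. The purpose of this paper is to give a simpler proof of the three theorems below, which are Theorems 1.4, 1.5 and 1.7 of \cite{PT}.

\begin{thm}[Solitons and measure expanders]\label{corresp_thm}
If $(M,\mu,X)$ is a measure expander, then there is a complete conformal Ricci flow $g(t)$, $t\in(0,\infty)$, with initial measure $\mu$, and any other complete conformal Ricci flow with this initial measure is a restriction of it. The triple $(M,g(1),X)$ is a nontrivial expanding Ricci soliton, with soliton flow $g(t)$.

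Every nontrivial expanding Ricci soliton $(M,g,X)$ on a surface is obtained in this way from exactly one measure expander $(M,\mu,X)$.
\end{thm}

By uniqueness, isomorphisms of measure expanders are the same as isometries of the corresponding solitons that match the vector fields. So it remains to list the measure expanders.

Take $N$, $\al$ and $\be$ from a row of the table below, where $S^1=\R/2\pi\Z$, and let $\nu$ be any nonzero Radon measure on $N$. On $\R\times N$, with coordinates $(x,y)$ and the product conformal structure, put
\begin{equation}\label{model}
X=\frac1\al(\partial_x+\be\,\partial_y),\qquad
\mu=(F_\be)_*(e^{\al x}dx\otimes\nu),\qquad
F_\be(x,y):=(x,y+\be x).
\end{equation}
In the last two rows we identify $\R\times S^1$ with $\C^*$ by $z=e^{x+iy}$ and add the origin, where $X$ vanishes and $\mu$ has no mass. We call the resulting triples \emph{models}. The group $G$ consists of the isometries of $N$, restricted to those that preserve orientation when $\be>0$.
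$$
\begin{array}{c|c|c|c|c|c}
\text{Family} & M & N & \al & \be & G\\ \hline
\text{(Ai)} & \R\times N & (0,\infty) & 1 & 0 & \{1\}\\
\text{(Aii)} & \R\times N & (0,\pi) & >0 & 0 & \Z_2\\
\text{(Bi)} & \R\times N & \R & 1 & 0 & \R\rtimes\Z_2\\
\text{(Bii)} & \R\times N & S^1 & >0 & 0 & O(2)\\
\text{(Biii)} & \R\times N & S^1 & >0 & >0 & SO(2)\\
\text{(Ci)} & \C & S^1 & >0 & 0 & O(2)\\
\text{(Cii)} & \C & S^1 & >0 & >0 & SO(2)
\end{array}
$$

\begin{thm}[The list of measure expanders]\label{class_thm}
Each model is a measure expander, and each measure expander is isomorphic to a model. Two models, with fibre measures $\nu_1$ and $\nu_2$, are isomorphic if and only if they lie in the same family, have the same $\al$ and $\be$, and satisfy $\si_*\nu_1=\lambda\nu_2$ for some $\si\in G$ and $\lambda>0$.
\end{thm}

The passage from a soliton to its measure is a case of a general fact.

\begin{thm}[Initial measures]\label{limit_thm}
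Every complete Ricci flow $g(t)$, $t\in(0,\ep)$, on a surface $M$ has a nonatomic Radon measure $\mu$ as initial measure. If $\mu=0$, then $g(t)=2th$ for a complete hyperbolic metric $h$, and in particular $M$ is conformally covered by the disc.
\end{thm}

In \cite{PT}, Theorems \ref{corresp_thm} and \ref{limit_thm} are derived from the existence theorem of \cite{TY3} and the uniqueness and ordering theorems of \cite{TY4}, together with area estimates for auxiliary flows on the sphere. Those two papers rely in turn on the theory of instantaneously complete flows \cite{GT,Top}, an $L^1$--$L^\infty$ smoothing estimate and a Harnack inequality.

We replace all of this by the comparison principle on bounded domains for the equation $e^{\partial_t\vph}=\lap\vph$ satisfied by the potential. There are three barriers.
\begin{itemize}
\item The potential of an expanding hyperbolic disc gives a local upper bound. This one bound shows that the initial measure exists and has no atoms.
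\item If $\vph$ is the potential of a complete flow, then $\vph+tb$ is a supersolution for an explicit function $b$ that is small on a given compact set and blows up on the boundary of a larger one. This gives uniqueness.
\item A multiple of $\log(1+|z|^2)$ gives a lower bound. Measure expanders have infinite mass and locally bounded potentials, so the upper and lower bounds suffice to construct their flows.
\end{itemize}
We do not reprove the existence theorem of \cite{TY3} for arbitrary nonatomic measures, which the classification does not need.

Apart from uniformisation and textbook facts about subharmonic functions \cite{Ran} and uniformly parabolic equations \cite{LSU}, we quote three results.
\begin{enumerate}
\item[(I)] A complete Ricci flow on a surface, for $t\in(0,\ep)$, has Gauss curvature at least $-\frac1{2t}$ (Chen \cite[Corollary 2.3]{Chen}).
\item[(II)] A complete manifold with Ricci curvature bounded below carries a smooth proper function $\rho\geq0$ with $|\nabla\rho|$ and $|\lap\rho|$ bounded \cite[Chapter I, Theorem 4.2]{SY}.
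\item[(III)] A Riemann surface with a nontrivial one-parameter group of automorphisms is the sphere, a torus, $\C$, $\C^*$, the disc, or an annulus $\{r<|z|<1\}$ with $0\leq r<1$ \cite[\S IV.6 and \S V.4]{FK}.
\end{enumerate}

Several of the ideas come from earlier work. The potential of a noncompact flow and its monotone limit at time zero appear in \cite[Section 2]{TY4}, where the limit is controlled by means of a given initial measure. On closed K\"ahler manifolds, Guedj and Zeriahi \cite{GZ} bound the flow in terms of its potential, and Di Nezza and Lu \cite{DL} prove uniqueness using a shift in time that we borrow. The persistence of atoms and the concavity in time behind \eqref{pointwise} are also known in that setting; see \cite{DGL}. Barriers that blow up on the boundary go back to Ahlfors, Keller and Osserman (see \cite{Oss}), and localised maximum principles have recently been applied to the uniqueness of instantaneously complete Chern--Ricci flows by Huang and Peng \cite{HP}. The normal forms in Section \ref{class_sect} and the scaling argument in Section \ref{corresp_sect} follow \cite{PT,TY3}, although (III) spares us the analysis of quotients made in \cite{PT}.

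\section{Potentials and time zero limits}

In this section we construct the measure in Theorem \ref{limit_thm}. On a domain $U\subset\C$, a metric $g(t)=u(t)|dz|^2$ is a Ricci flow when
\begin{equation}\label{flow}
\partial_tu=\lap\log u.
\end{equation}
If it is the restriction of a complete flow, then (I) says that $\partial_tu\leq u/t$, that is,
\begin{equation}\label{mono}
t\mapsto u(z,t)/t\quad\text{is nonincreasing.}
\end{equation}
A \emph{potential} for $u$ on $U\times(0,T]$ is a smooth function $\vph$ with $\lap\vph=u$ and $\partial_t\vph=\log u$. To obtain one, solve $\lap\vph(T)=u(T)$, which is possible on any plane domain (apply \cite[Theorem 1.4.4]{Hor} twice), and set $\vph(t):=\vph(T)-\int_t^T\log u\,ds$.

We call $v$ a \emph{subsolution} if $e^{\partial_tv}\leq\lap v$, and $w$ a \emph{supersolution} if $e^{\partial_tw}\geq\lap w$. A potential is both.

\begin{lem}\label{comp_lem}
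Let $\Omega\subset\C$ be bounded and open. On $\overline\Omega\times[0,T]$, let $v<\infty$ be upper semicontinuous and $w>-\infty$ be lower semicontinuous. Suppose that on $\Omega\times(0,T]$ they are a smooth subsolution and a smooth supersolution, respectively. If $v\leq w$ on $\overline\Omega\times\{0\}$ and on $\partial\Omega\times[0,T]$, then $v\leq w$ everywhere.
\end{lem}

\begin{proof}
If not, then for small $\de>0$ the function $v-w-\de t$ has a positive maximum at a point of $\Omega\times(0,T]$. There $\partial_tv>\partial_tw$, and yet
$e^{\partial_tv}\leq\lap v\leq\lap w\leq e^{\partial_tw}$.
\end{proof}

Our first barrier gives a bound that requires no information at the boundary.

\begin{lem}\label{upper_lem}
Let $v<\infty$ be upper semicontinuous on $\overline{B_r(z)}\times[0,T]$ and a smooth subsolution on $B_r(z)\times(0,T]$. If $v(0)\leq A$ for some $A\in\R$, then
$$v(z,t)\leq A+t\log\frac{8t}{r^2}\qquad\text{for all }t\in(0,T].$$
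\end{lem}

\begin{proof}
The hyperbolic conformal factor $h(\zeta)=4r^2(r^2-|\zeta-z|^2)^{-2}$ satisfies $\lap\log h=2h$. Hence $w:=A+t\log(2th)$ has $\lap w=2th\leq e^{\partial_tw}$. Extended by $A$ at $t=0$, and by $+\infty$ on the boundary circle for $t>0$, it is lower semicontinuous. Lemma \ref{comp_lem} gives $v\leq w$, and we evaluate at the centre.
\end{proof}

\begin{lem}\label{limit_lem}
Let $u>0$ satisfy \eqref{flow} and \eqref{mono} on $U\times(0,T]$, and let $\vph$ be a potential. Then $\vph$ extends to an upper semicontinuous function on $U\times[0,T]$, with $\vph(0)\in L^1_{loc}$ subharmonic. The flow has initial measure $\mu:=\lap\vph(0)$, and $\mu$ is nonatomic. Moreover, for each open $\Omega\Subset U$ there is $\ell\in C^0([0,T])$ with $\ell(0)=0$ such that
\begin{equation}\label{ell}
\vph(z,t)+\ell(t)\quad\text{is nondecreasing in }t\in[0,T]\text{ for all }z\in\overline\Omega.
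\end{equation}
\end{lem}

\begin{proof}
By \eqref{mono} there is $c>0$ with $u\geq ct$ on $\overline\Omega\times(0,T]$. So $\vph+\ell$ is nondecreasing in $t$ for $\ell(t):=-\int_0^t\log(cs)\,ds$, and we may define $\vph(0):=\lim_{t\downto0}\vph(t)\in[-\infty,\infty)$. The extended function $\vph+\ell$ is the infimum over $s\in(0,T]$ of the continuous functions $(\vph+\ell)(z,\max\{s,t\})$, so it is upper semicontinuous.

On any disc compactly contained in $U$, the function $\vph(0)$ is a decreasing limit of subharmonic functions. It is therefore either subharmonic and locally integrable, or identically $-\infty$. The second case is excluded by Lemma \ref{upper_lem}, which would then apply with every $A\in\R$. By monotone convergence, $\vph(t)\to\vph(0)$ in $L^1_{loc}$. Hence $u(t)=\lap\vph(t)\to\mu$ as distributions and, by positivity, weakly as measures.

Suppose that $m:=\mu(\{z\})>0$. The Riesz decomposition gives $\vph(0)\leq\frac m{2\pi}\log r+C$ on $\overline{B_r(z)}$ for all small $r$, with $C$ independent of $r$. By Lemma \ref{upper_lem},
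$$\vph(z,t)\leq\Big(\frac m{2\pi}-2t\Big)\log r+C+t\log(8t).$$
Fixing $t<m/4\pi$ and letting $r\downto0$ contradicts the finiteness of $\vph(z,t)$.
\end{proof}

Applying Lemma \ref{limit_lem} in isothermal charts, and using a partition of unity, proves the first assertion of Theorem \ref{limit_thm}. The second will follow from uniqueness.

\section{Flows versus initial measures}

It will be enough to treat plane domains.

\subsection{Uniqueness}

\begin{prop}\label{uniq_prop}
Two complete conformal Ricci flows on a domain $M\subset\C$ with the same initial measure agree as long as both exist.
\end{prop}

\begin{proof}
Let the flows have conformal factors $u,\ti u$ and potentials $\vph,\ti\vph$ on $M\times(0,T]$. By Lemma \ref{limit_lem} and Weyl's lemma, $\ti\vph(0)-\vph(0)$ agrees almost everywhere with a harmonic function, which we add to $\vph$. Subharmonic functions that agree almost everywhere agree everywhere, so now $\vph(0)=\ti\vph(0)$.

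Put $u_*:=u(T)/T$, so that $tu_*\leq u(t)$ by \eqref{mono}. The metric $g_*=u_*|dz|^2$ is complete, and its curvature is bounded below by (I). Thus (II) provides, after multiplication by a constant, a smooth proper $\rho\geq0$ with $|\nabla\rho|_{g_*}\leq1$ and $\lap_{g_*}\rho\leq1$. For $\de\in(0,1)$ define
$$b:=\log\frac{1+4\de}{(1-\de\rho)^2}\geq0\qquad\text{on }\Omega:=\{\de\rho<1\}\Subset M.$$
Then $b\to\infty$ at $\partial\Omega$, and
$$\lap_{g_*}b=\frac{2\de\,\lap_{g_*}\rho}{1-\de\rho}+\frac{2\de^2|\nabla\rho|_{g_*}^2}{(1-\de\rho)^2}
\leq\frac{4\de}{(1-\de\rho)^2}\leq e^b-1.$$
Since $\lap=u_*\lap_{g_*}$, it follows that $\vph+tb$ is a supersolution:
$$\lap(\vph+tb)\leq u+tu_*(e^b-1)\leq ue^b=e^{\partial_t(\vph+tb)}.$$

To gain continuity at time zero we shift in time. With $\ell$ as in \eqref{ell} and $\tau\in(0,T)$, the supersolution
$$w(t):=\vph(t+\tau)+(t+\tau)b+\ell(\tau),\qquad t\in[0,T-\tau],$$
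is lower semicontinuous, equals $+\infty$ on $\partial\Omega$, and has $w(0)\geq\vph(0)=\ti\vph(0)$. Lemma \ref{comp_lem} gives $\ti\vph\leq w$. Letting $\tau\downto0$ gives $\ti\vph\leq\vph+tb$ on $\Omega\times(0,T)$, and then letting $\de\downto0$ gives $\ti\vph\leq\vph$ on $M\times(0,T)$. By symmetry $\ti\vph=\vph$, and so $\ti u=u$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{limit_thm}]
Suppose that $\mu=0$, and lift the flow to the universal cover. This cannot be the sphere, where the total area decreases in $t$ by Gauss--Bonnet and so cannot tend to zero as $t\downto0$. It is therefore $\C$ or the disc. For $\lambda\in(0,1)$, the flow $\lambda^{-1}g(\lambda t)$ also has initial measure zero, so it equals $g(t)$ by Proposition \ref{uniq_prop}. Hence $g(t)=2th$ for a fixed complete metric $h$, and the Ricci flow equation says that $h$ has curvature $-1$.
\end{proof}

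\subsection{Existence}

\begin{prop}\label{exist_prop}
Let $\mu$ be a Radon measure on a domain $M\subset\C$, with $\mu(M)=\infty$. Suppose that for each compact $K\subset M$ there are $C,\gamma>0$ such that
\begin{equation}\label{growth}
\mu(K\cap B_r(z))\leq Cr^\gamma\qquad\text{for all }z\in\C\text{ and }r\in(0,1].
\end{equation}
Then $\mu$ is the initial measure of a complete conformal Ricci flow on $M$ that exists for all $t>0$.
\end{prop}

\begin{proof}
Fix a closed disc $E\subset M$ and a smaller concentric closed disc $E'$. Let $h$ be the conformal factor of the complete hyperbolic metric on $M\setminus E'$. Exhaust $M$ by smooth bounded domains $E\subset M_0\Subset M_1\Subset\cdots$. For $j\geq1$, choose a positive $f_j\in C^\infty(\overline{M_j})$ such that
\begin{itemize}
\item on $M_{j-1}$, $f_j$ is $1/j$ plus a mollification of $\mu$ at a scale less than both $1/j$ and $\operatorname{dist}(M_{j-1},\C\setminus M)$;
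\item near $\partial M_j$, $f_j$ is a constant $L_j>1+j\max_{\partial M_j}h$.
\end{itemize}
Let $u_j$ solve \eqref{flow} on $M_j$ with initial value $f_j$ and boundary value $L_j$. The maximum principle confines $u_j$ to $[\min f_j,\max f_j]$, where the equation is uniformly parabolic, so $u_j$ exists and is smooth on $\overline{M_j}\times[0,\infty)$ \cite[Chapter V]{LSU}. For $\lambda>1$, the solution $\lambda u_j(t/\lambda)$ has larger initial and boundary values, so it lies above $u_j(t)$. Thus $u_j$ satisfies \eqref{mono}; this scaling argument is due to B\'enilan and Crandall \cite{BC}. Define
\begin{equation}\label{W}
W_j(t):=\int_0^t\log u_j\,ds,\qquad\text{so that}\qquad\lap W_j(t)=u_j(t)-f_j.
\end{equation}
From now on $j$ is large, and constants do not depend on it.

\begin{claim}\label{W_claim}
For each compact $K\subset M$ and each $T>0$, we have $|W_j|\leq C$ on $K\times[0,T]$.
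\end{claim}

\emph{Proof of Claim \ref{W_claim}.}
Since $\mu(M)=\infty$, we can choose $\chi\in C_c^\infty(M;[0,1])$, equal to $1$ near $K$, with $\int\chi\,d\mu>4\pi(2T+1)$. Set
$$m_j:=\int\chi f_j\longrightarrow\int\chi\,d\mu,\qquad
p_j(z):=\frac1{2\pi}\int\log|z-\zeta|\,(\chi f_j)(\zeta)\,dA(\zeta).$$
For any compact $K'\subset M$, \eqref{growth} gives a bound on
$$\int_{K'}\log^+\frac1{|z-\zeta|}\,d\mu(\zeta)=\int_0^1\mu(K'\cap B_r(z))\,\frac{dr}r$$
that is uniform in $z\in\C$, and such a bound survives mollification. For $\zeta$ in the support of $\chi$, the difference between $\log|z-\zeta|$ and $\frac12\log(1+|z|^2)$ is at most $C+\log^+\frac1{|z-\zeta|}$ in absolute value. Therefore
\begin{equation}\label{p}
\Big|p_j-\frac{m_j}{4\pi}\log(1+|z|^2)\Big|\leq C\qquad\text{on }\C.
\end{equation}
The function $\vph_j:=p_j+W_j$ has $e^{\partial_t\vph_j}=u_j$ and $\lap\vph_j=u_j-(1-\chi)f_j$. It is thus a supersolution on $M_j$, and a potential on a fixed neighbourhood of $K$. Lemma \ref{upper_lem} and \eqref{p} give $\vph_j\leq C$ on $K\times[0,T]$.

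For the lower bound, $v:=(2T+1-2t)\log(1+|z|^2)\geq0$ is a subsolution for $t\leq T$, because
$$\lap v=\frac{4(2T+1-2t)}{(1+|z|^2)^2}\geq\frac1{(1+|z|^2)^2}=e^{\partial_tv}.$$
At $t=0$ and on $\partial M_j$ we have $W_j\geq0$, so $\vph_j\geq p_j\geq v-C$ there by \eqref{p}. Lemma \ref{comp_lem} gives $\vph_j\geq v-C\geq-C$ on $M_j\times[0,T]$. As $|p_j|\leq C$ on $K$, \emph{the claim follows.}

\emph{Passing to the limit.}
By \eqref{mono} we have $u_j(s)\geq\frac st u_j(t)$ for $s\leq t$, and $u_j(s)\leq2u_j(t)$ for $s\in[t,2t]$. Taking logarithms and integrating in $s$,
\begin{equation}\label{pointwise}
\frac{W_j(2t)-W_j(t)}t-\log2\ \leq\ \log u_j(t)\ \leq\ \frac{W_j(t)}t+1.
\end{equation}
So Claim \ref{W_claim} bounds $|\log u_j|$ on compact subsets of $M\times(0,\infty)$. By interior parabolic estimates, a subsequence converges locally smoothly to a positive solution $u$ of \eqref{flow} on $M\times(0,\infty)$.

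\emph{The initial measure.}
For $\xi\in C_c^\infty(M)$, \eqref{W} gives
\begin{equation}\label{test}
\int\xi\,(u_j(t)-f_j)=\int W_j(t)\,\lap\xi.
\end{equation}
Let $K\subset M$ be compact and $t\leq1$. Taking $\xi\geq0$ with $\xi=1$ on $K$, and using Claim \ref{W_claim}, we find that $\int_Ku_j(t)\leq C$. Also $u_j(t)\geq tu_j(1)\geq ct$ on $K$ for some $c>0$, so $|\log u_j|\leq u_j+|\log(ct)|$ there. Hence
$$\int_K|W_j(t)|\leq Ct(1+|\log t|).$$
Now take any $\xi$ supported in $K$, and let $j\to\infty$ and then $t\downto0$ in \eqref{test}. We obtain $u(t)\to\mu$ as distributions, and so weakly as measures.

\emph{Completeness.}
Fix $T>0$, and choose $c\in(0,1)$ so that $u_j(T)>cTh$ on $\partial E$. For $t\in[0,T]$ we then have $u_j>cth$ on $\partial E$ by \eqref{mono}, and on $\partial M_j$ by the choice of $L_j$. The same inequality holds at $t=0$. It persists throughout $(M_j\setminus E)\times[0,T]$, since at a first point of equality we would have
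$$\partial_tu_j\leq ch<2h=\lap\log h\leq\lap\log u_j.$$
Thus $u(T)\geq cTh$ on $M\setminus E$. A path that leaves every compact subset of $M$ eventually stays outside $E$, where it has infinite length for $h|dz|^2$. So $u(T)|dz|^2$ is complete.
\end{proof}

\section{Normal forms for measure expanders}\label{class_sect}

In this section we prove Theorem \ref{class_thm}.

\subsection{Orientable measure expanders}

Let $(M,\mu,X)$ be an orientable measure expander. If $K$ is compact and $\psi_1(K)\subset K$, then $e\,\mu(K)=\mu(\psi_1(K))\leq\mu(K)$, so $\mu(K)=0$. Therefore $M$ is not a countable union of such sets. In particular $M$ is noncompact and $X\not\equiv0$, so (III) applies. The same observation rules out annuli, whose one-parameter groups consist of rotations, and elliptic flows on the disc. Up to a conformal change of coordinate, the following possibilities remain.
\begin{itemize}
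\item A parabolic flow on the disc is generated by $\partial_x$ on the upper half-plane, as in (Ai).
\item A hyperbolic flow on the disc is generated by $\frac1\al\partial_x$ on $\R\times(0,\pi)$, for some $\al>0$, as in (Aii).
\item A flow of translations of $\C$ is generated by $\partial_x$, as in (Bi).
\item Any other flow on $\C$ or $\C^*$ is $\psi_s(z)=e^{as}z$. On $\C$, the observation applied to closed discs gives $\operatorname{Re}a>0$. On $\C^*$, applied to closed annuli, it gives $\operatorname{Re}a\neq0$, and we arrange $\operatorname{Re}a>0$ using $z\mapsto1/z$. Using $z\mapsto\bar z$ if necessary, we can write $a=(1+i\be)/\al$ with $\al>0$ and $\be\geq0$. This is the vector field of (Bii), (Biii), (Ci) or (Cii).
\end{itemize}

It remains to identify $\mu$ on $\R\times N$, since a nonatomic measure gives the origin no mass. The map $F_\be$ takes $\frac1\al\partial_x$ to $X$, so \eqref{expand} holds if and only if $\hat\mu:=e^{-\al x}F_\be^*\mu$ is invariant under translations in $x$. In that case, for each Borel set $A\Subset N$, the measure $I\mapsto\hat\mu(I\times A)$ on $\R$ is a multiple $\nu(A)$ of Lebesgue measure. Thus $\hat\mu=dx\otimes\nu$, which is \eqref{model}.

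Conversely, the measure \eqref{model} is nonzero and nonatomic, and satisfies \eqref{expand} by the same equivalence. It is Radon, also near the origin in (Ci) and (Cii), because when $N=S^1$ we have
\begin{equation}\label{disc_mass}
\mu(\{|z|<R\})=\frac{\nu(S^1)}\al R^\al.
\end{equation}
So every model is a measure expander.

\subsection{Isomorphisms}

Let $\Phi$ be an isomorphism between two models. It matches the zeros of the vector fields, so both or neither are of type (C), and $\Phi$ restricts to a conformal diffeomorphism $\R\times N_1\to\R\times N_2$. This map sends the constant field $X_1$ to the constant field $X_2$. Being conformal, it then has constant differential, so it is a similarity of the flat product metrics. No two of the half-plane, strip, plane and cylinder are similar, so $N_1=N_2=N$.

Next, $\Phi_*\partial_x=\partial_x$. If $N$ is $(0,\infty)$ or $\R$, this is just $\Phi_*X_1=X_2$. Otherwise, a similarity of the strip or cylinder to itself is an isometry taking $\partial_x$ to $\pm\partial_x$, and the sign is $+$ because $\al_1,\al_2>0$. Hence
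\begin{equation}\label{Phi}
\Phi(x,y)=(x+c,\si(y))
\end{equation}
for some $c\in\R$ and some isometry $\si$ of $N$. Since $\be_1,\be_2\geq0$, the condition $\Phi_*X_1=X_2$ now says that $\al_1=\al_2$, $\be_1=\be_2$ and $\si\in G$. In particular the two models lie in the same family.

Conversely, every map \eqref{Phi} with $\si\in G$ is conformal, preserves $X$, and extends over the origin in type (C). It satisfies
$$F_\be^{-1}\circ\Phi\circ F_\be(x,y)=(x+c,\si'(y)),\qquad\text{where }\si':=\si-\be c\in G.$$
So it takes $\mu_1$ to $\mu_2$ if and only if $\si'_*\nu_1=e^{\al c}\nu_2$. As $c\in\R$ and $\si'\in G$ can be chosen freely, this is the criterion in Theorem \ref{class_thm}.

\subsection{Non-orientable surfaces}

If a measure expander were non-orientable, its orientable double cover would be isomorphic to a model. The deck involution would have the form \eqref{Phi}, with $c=0$ and with $\si$ reversing the orientation of $N$. Such a $\si$ has a fixed point, whereas the deck involution has none. \emph{This finishes the proof of Theorem \ref{class_thm}.}

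\section{Solitons versus measure expanders}\label{corresp_sect}

Finally we prove Theorem \ref{corresp_thm}. For a Ricci flow $g(t)$, $t>0$, to be the soliton flow of $(M,g(1),X)$ is equivalent to
\begin{equation}\label{selfsim}
\psi_s^*g(t)=e^sg(e^{-s}t)\qquad\text{for all }s\in\R,\ t>0.
\end{equation}
If $X$ is conformal and $g(t)$ is complete with initial measure $\mu$, then the two sides of \eqref{selfsim} are complete conformal Ricci flows with initial measures $\psi_s^*\mu$ and $e^s\mu$, respectively.

Let $(M,\mu,X)$ be a measure expander. By Theorem \ref{class_thm} we may take it to be a model, and hence a plane domain, with coordinate $z=e^{x+iy}$ if $N=S^1$ and $z=x+iy$ otherwise. By \eqref{expand}, $\mu(M)=\infty$. If $N\neq S^1$, then \eqref{growth} holds with $\gamma=1$, because $B_r(z)$ lies in a vertical strip of width $2r$. If $N=S^1$, it holds with $\gamma=\min\{1,\al\}$ by \eqref{disc_mass}, because $B_r(z)$ lies in an annulus about the origin of width $2r$.

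Propositions \ref{exist_prop} and \ref{uniq_prop} now give a unique complete conformal flow $g(t)$, $t>0$, with initial measure $\mu$. By \eqref{expand} and Proposition \ref{uniq_prop} it satisfies \eqref{selfsim}, so it is the soliton flow of $(M,g(1),X)$. If $X$ were Killing, we would have $g(t)=tg(1)$ and hence $\mu=0$. So the soliton is nontrivial.

In the other direction, let $(M,g,X)$ be a nontrivial expanding soliton on a surface. By \eqref{soliton}, $X$ is conformal. By Theorem \ref{limit_thm}, the soliton flow has a nonatomic initial measure $\mu$, which is nonzero since otherwise $g$ would have curvature $-\frac12$. Letting $t\downto0$ in \eqref{selfsim} gives \eqref{expand}. Thus $(M,\mu,X)$ is a measure expander, and by uniqueness it induces $(M,g,X)$. It is the only one that does, because the measure of any other would be the initial measure of the same soliton flow. \emph{This finishes the proof of Theorem \ref{corresp_thm}.}

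\end{document}
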